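\documentclass{llncs}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage[utf8]{inputenc}

\title{Basic Network Creation Games:\\ Swap Equilibria of Diameter $2^{\Theta(\sqrt{\log n})}$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
We consider the sum basic network creation game of Alon, Demaine, Hajiaghayi and Leighton. A connected graph is an equilibrium of this game if no node can lower its sum of distances by replacing one incident link with another. Alon et al.\ showed that equilibria on $n$ nodes have diameter $2^{O(\sqrt{\log n})}$, gave a lower bound of $3$, and conjectured that the diameter is polylogarithmic.

We disprove the conjecture and show that their upper bound is tight up to the constant in the exponent: there are equilibria whose diameter and average distance are $2^{\Omega(\sqrt{\log n})}$. The worst-case price of anarchy of the game is therefore $2^{\Theta(\sqrt{\log n})}$. Our equilibria are strict, and they remain stable when a node may swap a number of links proportional to the diameter at once.
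\end{abstract}

\section{Introduction}

How far apart can the nodes of a network be if none of them can improve its position? This is the central question about the \emph{sum classic network creation game} of Fabrikant et al.\ \cite{Fab}, in which agents buy links at a price $\alpha$ and also pay the sum of their distances to the others. Alon et al.\ \cite{ADHL} isolated the question in the \emph{sum basic game}, which has no prices and no owners: either endpoint of a link may swap it for another link. In both games the diameter of the equilibria controls the \emph{price of anarchy} ($PoA$).

\textbf{Related work.} For the classic game, Demaine et al.\ \cite{Dem} proved that the $PoA$ is $2^{O(\sqrt{\log n})}$, and constant for $\alpha=O(n^{1-\epsilon})$. \`Alvarez and Messegu\'e \cite{AM} showed that Nash equilibria are trees for $\alpha>17n$ and that the $PoA$ is constant for $\alpha>9n$. These thresholds were later lowered to $2n$ \cite{DV} and $(1+\epsilon)n$ \cite{AM2}, respectively. For $\alpha<n/C$ with $C>4$, it is shown in \cite{AM} that Nash equilibria are close to being \emph{distance-uniform}, that is, to having almost all nodes at one fixed distance from any given node.

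Distance-uniformity was introduced for the basic game. Alon et al.\ \cite{ADHL} bounded the diameter of its equilibria by $2^{O(\sqrt{\log n})}$ and conjectured a polylogarithmic bound. They showed that this would follow if distance-uniform graphs had logarithmic diameter. Lavrov, Loh and Messegu\'e \cite{LLM} refuted the latter statement with graphs related to the Tower of Hanoi, which left the conjecture on equilibria undecided. It has been confirmed for several graph classes \cite{AAM} and under a polynomial minimum degree hypothesis \cite{MS}. The lower bound of Alon et al.\ is $3$, with a corrected example in \cite{Corr}, and we know of no earlier family of unbounded diameter. See Table 1.

\begin{center}
\begin{tabular}{|l|c|c|}
\hline
Class of graphs & Lower bound & Upper bound\\ \hline
Trees & $2$ & $2$ (\cite{ADHL})\\
Bipartite, block and cactus graphs & $2$ & $2$ (\cite{AAM})\\
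All graphs, earlier work & $3$ (\cite{ADHL,Corr}) & $2^{O(\sqrt{\log n})}$ (\cite{ADHL})\\
All graphs, this paper & $2^{\Omega(\sqrt{\log n})}$ (Thm.~\ref{thm:tight}) & $2^{O(\sqrt{\log n})}$ (\cite{ADHL})\\ \hline
\end{tabular}

\vskip 5pt
{\small \textbf{Table 1.} Largest diameter of a sum basic equilibrium.}
\end{center}

Schlegel \cite{Sch} recently used the graphs of \cite{LLM} to prove a $2^{\Omega(\sqrt{\log n})}$ lower bound for the classic game with the \emph{max} objective. There each link has a single owner, and he notes that the construction does not give equilibria for the sum objective.

\textbf{Our results.} In Section 3 we construct sum basic equilibria of diameter $2^{\Omega(\sqrt{\log n})}$. This refutes the conjecture of Alon et al.\ and determines the worst-case diameter and $PoA$ up to the constant in the exponent. In Section 4 we deduce that in the classic game, for a suitable $\alpha$, the same graphs resist every deviation that buys a limited number of links, \emph{whoever owns the links}.

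The large-scale shape of our graphs is borrowed. It is that of the Sierpi\'nski graphs of Klav\v{z}ar and Milutinovi\'c \cite{KM} and of the graphs in \cite{LLM}, from which we take the idea that words with no common letter are all equally far apart. Affine geometry was used to build equilibria, of constant diameter, by Albers et al.\ \cite{Alb}. What is new is a local structure that makes every link more valuable to \emph{both} of its endpoints than any possible replacement.

\section{Preliminaries}

\textbf{The model.} For a node $v$ of a graph $G$, let $D_G(v)=\sum_x d_G(v,x)$. A \emph{swap} by $v$ deletes a link $vu$ and creates a link $vu'$, unless the latter is already present. A connected graph is a \emph{sum basic equilibrium} if no swap by any node $v$ decreases $D_G(v)$. The social cost of $G$ is $\sum_v D_G(v)$. The $PoA$ of an equilibrium is its social cost divided by the least social cost of a graph with the same numbers of nodes and links. This minimum lies between $n(n-1)$ and $2n(n-1)$, since a graph with at least $n-1$ links can be chosen to contain a spanning star. The following result is needed only to see that our bound is tight.

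\begin{theorem}\label{thm:upper}\cite{ADHL}
Every sum basic equilibrium on $n$ nodes has diameter $2^{O(\sqrt{\log n})}$.
\end{theorem}

\textbf{Notation and tools.} Logarithms are in base $2$. The symbol $[\,\cdot\,]$ around a statement is $1$ if the statement holds and $0$ otherwise. The $s$-th letter of a word $w$ is $w_s$, and $c^t$ is the letter $c$ repeated $t$ times. We use one standard tail bound \cite[Chapter 2]{JLR}: if $X$ is hypergeometric or a sum of independent indicators, then
\begin{equation}\label{eq:tail}
\Pr(X\ge t)\le 2^{-t}\qquad\text{for } t\ge 6\,\mathbb{E}X .
\end{equation}

\section{Equilibria of large diameter}

Throughout this section $m\ge 6$ is an integer, $p\ge 2^{m+10}$ is a prime power, and
$$T=2^m,\qquad L=2^{m+1}-1,\qquad f=p^2,\qquad g=p^4,\qquad k=g^{13}.$$

The plan is as follows. Every node $v$ will carry a word of length $m$ over an alphabet of $k$ letters, and a set $F(v)$ of about $p^2$ letters, its \emph{fingerprint}. In Subsection 3.1 we arrange that the fingerprints of the neighbours of any node almost partition the alphabet. In Subsections 3.2 and 3.3 we show that, with rare exceptions, $d_G(v,x)$ equals $L-1$ if the word of $x$ starts with a letter of $F(v)$ and equals $L$ otherwise. We also show that distinct fingerprints are almost disjoint. Hence a node that drops its link to $u$ moves away from about $p^2n/k$ nodes, and no other link can take over that role. A new link gains only $O(Tp\,n/k)$, from the exceptions. We compare the two quantities in Subsection 3.4.

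\subsection{The construction}

We begin with the sets that will serve as fingerprints. Let $Q$ be the set of $2\times2$ matrices over $\mathbb{F}_p$, so that $|Q|=g$. Write $c',c''$ for the two columns of $c\in Q$. For $b\in Q$ and $\xi\in\mathbb{F}_p^2$ put
$$\lambda_b(c)=c''+bc',\qquad B(b,\xi)=\{c\in Q\mid \lambda_b(c)=\xi\}.$$
Each $B(b,\xi)$ contains exactly one matrix with any given first column. For fixed $b$, these sets partition $Q$ into $f$ sets of size $f$.

\begin{lemma}\label{lem:matrices}
(a) If $(a,\zeta)\ne(b,\xi)$ then $|B(a,\zeta)\cap B(b,\xi)|\le p$.

(b) For every $b\in Q$ there is a set $M(b)\subseteq Q$ with the following properties. It contains $b$, has at most $2p^3$ elements, and meets every $B(a,\zeta)$ in at most $2p$ elements. For every $c\notin M(b)$ and every $\xi$, exactly one $a\in B(b,\xi)$ satisfies $\lambda_a(c)=\lambda_a(b)$.
\end{lemma}

\begin{proof}
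(a) A common element $c$ is determined by $c'$, which solves $(a-b)c'=\zeta-\xi$. There are at most $p$ solutions if $a\neq b$, and none if $a=b$.

(b) Let $\delta_1,\delta_2$ be the entries of $c'-b'$. Then $\lambda_a(c)-\lambda_a(b)=c''-b''+\delta_1a'+\delta_2a''$. For $a\in B(b,\xi)$ we have $a''=\xi-ba'$, so the equation becomes
$$(\delta_1I-\delta_2b)\,a'=b''-c''-\delta_2\xi .$$
Let $M(b)$ be the set of $c$ with $\det(\delta_1I-\delta_2b)=0$. It contains $b$, and outside it the solution is unique. The determinant depends only on $c'$ and is a monic quadratic in $\delta_1$, so it vanishes for at most $2p$ values of $c'$. Both size bounds follow.
\qed
\end{proof}

\textbf{Nodes.} The alphabet is the affine space $A=\mathbb{F}_g^{13}$. It has $k$ points, called \emph{letters}. A line has $g$ letters and a plane has $g^2$. The nodes of $G$ are the triples
$$v=(zb,P,\xi),\qquad z\in A^{m-1},\quad b\in A,\quad P\text{ a line through }b,\quad \xi\in\mathbb{F}_p^2 .$$
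We write $w(v)=zb$ and $P(v)=P$. The nodes with word $w$ form the \emph{cell} $w$. All cells have the same size, and
$$k^m\le n=k^m f\,\frac{k-1}{g-1}\le k^{m+1}.$$

For each $z\in A^{m-1}$ and each line $P$, choose a bijection between $P$ and $Q$. Using the bijection of $(z,P)$ to identify $P$ with $Q$, define for $v=(zb,P,\xi)$
$$F(v)=B(b,\xi)\setminus\{b\}\subseteq P,\qquad M(v)=M(b)\subseteq P .$$
The fingerprints in a cell $w$ partition $A\setminus\{w_m\}$. For $c\neq w_m$, let $\gamma(w,c)$ be the node of the cell $w$ whose fingerprint contains $c$.

\textbf{Doors.} Every pair of letters lies in $(k-g)/(g^2-g)\ge k/g^2$ planes, and every plane contains fewer than $g^4$ pairs. By Hall's theorem we can give each unordered pair of letters a \emph{list} of $k/g^6$ planes containing it, so that no plane is in two lists.

A non-constant word of length $m$ can be written uniquely as $w=zab^t$ with $a\ne b$ and $t\ge1$. Its \emph{mate} is $w^*=zba^t$, and $w^{**}=w$. For each pair of mates choose two distinct planes $\Pi_1,\Pi_2$ from the list of $\{a,b\}$. Let $U_j(w)=U_j(w^*)$ be $\Pi_j$ minus the line through $a$ and $b$, and put $U(w)=U_1(w)\cup U_2(w)$. This union is disjoint.

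Let $O_j(w)$ consist of the nodes $v$ of the cell $w$ with $P(v)\setminus\{w_m\}\subseteq U_j(w)$. We call $O(w)=O_1(w)\cup O_2(w)$ the \emph{door} of $w$. For a constant word, $U(w)$ and $O(w)$ are empty. The set $U_j(w)$ is a union of lines through $b$ with $b$ removed, and also a union of lines through $a$ with $a$ removed. The following properties result.

\begin{itemize}
\item[(D1)] The fingerprints of $O_j(w)$ partition $U_j(w)$, and so do those of $O_j(w^*)$.
\item[(D2)] $|U(w)|\le 2g^2$, and $a,b\notin U(zab^t)$ for $a\ne b$ and $t\ge 1$.
\item[(D3)] For distinct $a,b,c$ and $t\ge1$, at most one of $c\in U(zab^t)$ and $b\in U(zac^t)$ holds.
\end{itemize}
For (D3), if both held then the plane spanned by $a,b,c$ would be in the lists of both $\{a,b\}$ and $\{a,c\}$.

\textbf{Links.} The graph $G$ has three kinds of links.
\begin{itemize}
\item \emph{Cell links} join any two nodes of a cell $w$ that have different lines, except when one is in $O_1(w)$ and the other is in $O_2(w)$.
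\item \emph{Door links} join every node of $O_j(w)$ to every node of $O_{3-j}(w^*)$, for $j=1,2$.
\item \emph{Cross links} join $\gamma(za,b)$ to $\gamma(zb,a)$, for all $z\in A^{m-1}$ and $a\ne b$.
\end{itemize}

The bijections and the planes will be fixed in Lemma \ref{lem:random}; until then they are arbitrary. The links are designed so that a node has exactly one neighbour responsible for almost every letter.

\begin{lemma}\label{lem:cover}
Let $v$ be a node with word $w=zb$. Every neighbour of $v$ has word $w$, $w^*$, or $za$ with $a\in F(v)$. Every letter $c\notin F(v)\cup M(v)$ lies in the fingerprint of exactly one neighbour of $v$. If $c\notin P(v)$, this neighbour has word $w$ or $w^*$.
\end{lemma}

\begin{proof}
The first claim is immediate. Let $v=(zb,P,\xi)$. The fingerprints of the nodes of the cell $w$ with a line other than $P$ partition $A\setminus P$. If $v$ is not in the door, these are exactly the nodes joined to $v$ by cell or door links. If $v\in O_j(w)$, then $O_{3-j}(w)$ is replaced by $O_{3-j}(w^*)$, and by (D1) we still have a partition of $A\setminus P$.

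The remaining neighbours are the nodes $\gamma(za,b)$ with $a\in F(v)$. Such a node has line $P$ and fingerprint $\{c\in P\mid\lambda_a(c)=\lambda_a(b)\}\setminus\{a\}$. Let $c\in P\setminus(F(v)\cup M(v))$. Then $c\neq b$, so $c\notin B(b,\xi)$. By Lemma \ref{lem:matrices}, exactly one $a\in B(b,\xi)$ has $\lambda_a(c)=\lambda_a(b)$. Clearly $a\ne c$. Also $a\ne b$, since otherwise $\lambda_b(c)=\lambda_b(b)=\xi$. So exactly one of these fingerprints contains $c$.
\qed
\end{proof}

\subsection{Distances}

Put $\ell_t=2^{t+1}-1$. Then $\ell_1=3$, $\ell_t=2\ell_{t-1}+1$ and $\ell_m=L$. For a word $z$ of length at most $m$, the \emph{block} $z$ consists of the nodes whose word starts with $z$. Given $S\subseteq A$, call a node \emph{$S$-generic} if its word has $m$ distinct letters, none of them in $S$.

Following the recursive structure of the blocks gives an upper bound on distances.

\begin{proposition}\label{prop:upper}
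$G$ is connected and $diam(G)<3T$. Suppose that $S$ contains the letters of $w(v)$, that $x$ is $S$-generic, and that $w(x)$ starts with $c$. Then
$$d_G(v,x)\le L+[c\in M(v)]+|S\cap(P(x)\setminus F(x))| .$$
\end{proposition}

\begin{proof}
A node outside the door is adjacent to all nodes of its cell with a different line, and in particular to the whole door. The door uses at most $2g$ lines, so any two nodes of a cell have a common neighbour in that cell. Any two nodes in mate cells are at distance at most $3$. Indeed, if one of them is in a door, take a door link and then at most two cell links. Otherwise take a cell link, a door link and a cell link.

Any two blocks $za$ and $zb$ are joined by a link. By induction on $t$, a block $z$ with $|z|=m-t$ has diameter at most $3\cdot2^t-1$. This proves the first statement.

Let $|z|=m-t$ with $t\ge1$, let $w$ start with $z$, and let $c$ be a letter different from the last $t$ letters of $w$. We claim that $\gamma(w,c)$ is within distance $\ell_t-2$ of the cell $zc^t$. For $t=1$ use a cross link. For $t\ge 2$, let $w$ start with $zi$. We reach the cell $zic^{t-1}$ in at most $\ell_{t-1}-2$ steps, then the node $\gamma(zci^{t-1},c)$ of its mate in at most $3$ steps, and then the cell $zc^t$ in at most $\ell_{t-1}-2$ steps. The total is at most $\ell_t-2$.

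Apply the claim twice with $t=m-1$, and join the two paths through the mates $w_1\tau_1^{m-1}$ and $\tau_1w_1^{m-1}$. This gives
\begin{equation}\label{eq:gates}
d_G\big(\gamma(w,\tau_1),\gamma(\tau,w_1)\big)\le L-2
\end{equation}
for all words $w,\tau$ such that $\tau_1$ does not occur in $w$ and $w_1$ does not occur in $\tau$.

Now choose a node $y$ with $c\in F(y)$. If $c\notin F(v)\cup M(v)$, take the neighbour of $v$ given by Lemma \ref{lem:cover}; otherwise take $\gamma(w(v),c)$. Then $d_G(v,y)\le1+[c\in M(v)]$. The first $m-1$ letters of $w(y)$ are in $S$ and its last letter is not in $F(y)$, so $c$ does not occur in $w(y)$.

Let $i\in S$ be the first letter of $w(y)$, and choose $y'$ with $i\in F(y')$. If $i\notin P(x)$, take the neighbour of $x$ given by Lemma \ref{lem:cover}; otherwise take $\gamma(w(x),i)$. Then $d_G(x,y')\le 1+[i\in P(x)\setminus F(x)]$. The word of $y'$ is $w(x)$, possibly with its last two letters exchanged, so it starts with $c$ and avoids $i$. By (\ref{eq:gates}), $d_G(y,y')\le L-2$.
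\qed
\end{proof}

The route just described may save a step when it passes through a door. We now count these savings. For a word $w\in A^m$, a letter $c$ and $1\le s<m$, let
$$e_s(w,c)=\big[\,w_{s+1}\in U(w_1\cdots w_s\,c^{m-s})\,\big],\qquad \sigma_s(w,c)=\sum_{j=s}^{m-1}e_j(w,c).$$
If $w$ has a mate with the same first $s$ letters, let $\nu_s(w,c)=\max(\sigma_s(w,c),\sigma_s(w^*,c))$. Otherwise let $\nu_s(w,c)=\sigma_s(w,c)$. We write $\nu$ for $\nu_1$.

Lower bounds will be proved in the graph $H\supseteq G$ obtained by making every cell a clique. Let $H_z$ be the subgraph of $H$ induced by the block $z$.

\begin{lemma}\label{lem:block}
Let $z$ have length $s$ with $1\le s<m$, and let $t=m-s$.

(a) Let $y$ be a node of $H_z$ with word $w$, and let $c$ differ from the last $t$ letters of $w$. Every path in $H_z$ from $y$ to $O(zc^t)$ has length at least $\ell_t-[c\in F(y)]-\nu_s(w,c)$.

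(b) For $b\ne c$, every path in $H_z$ from $O(zb^t)$ to $O(zc^t)$ has length at least $\ell_t-[c\in U(zb^t)]-[b\in U(zc^t)]$.
\end{lemma}

\begin{proof}
For each $t$, (a) implies (b). Indeed, let $w=zb^t$ and $y\in O(w)$. Then $F(y)\subseteq U(w)$, the mate of $w$ does not start with $z$, and $e_j(w,c)=0$ for $j>s$ by (D2). Hence $\nu_s(w,c)=[b\in U(zc^t)]$. We prove (a) by induction on $t$.

Let $t=1$ and $w=zb$, so that $\nu_s(w,c)=[b\in U(zc)]$. There are no door links in $H_z$. Consider a path from $y$ to $o\in O(zc)$. If it has length $1$, it is a cross link, so $c\in F(y)$ and $b\in F(o)\subseteq U(zc)$. Suppose that it has length $2$, with middle node $y'$. If $y'$ is in the cell $zc$ then $c\in F(y)$. If $y'$ is in the cell $zb$ then $b\in F(o)\subseteq U(zc)$. If $y'$ is in a third cell $za$, then $b,c\in F(y')$ and $a\in F(o)$. In that case $P(o)=P(y')$ contains $b$, and again $b\in U(zc)$. This proves (a) for $t=1$.

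Let $t\ge2$, and take a shortest path in $H_z$ from $y$ to $O(zc^t)$. Cut it into maximal pieces lying in blocks $za_0,za_1,\dots,za_h$, where $a_0=w_{s+1}$, $a_h=c$ and $h\ge1$. The only links between blocks $za$ and $zb$ join $O(zab^{t-1})$ to $O(zba^{t-1})$. A shortest path does not leave a clique and return to it, so $a_{j-1}\ne a_{j+1}$. By (b) for $t-1$ and (D3), each piece with $0<j<h$ has length at least $\ell_{t-1}-1$. By (b) and (D2), the last piece has length at least $\ell_{t-1}-[a_{h-1}\in U(zc^t)]$. There are three cases.

(i) $h\ge3$. The length is at least $3+3(\ell_{t-1}-1)\ge\ell_t$.

(ii) $h=2$. The length is at least $\ell_t+d-[a_1\in U(zc^t)]$, where $d$ is the length of the first piece. This suffices if $d\ge1$. If $d=0$ then $w=za_0a_1^{t-1}$ and $w^*=za_1a_0^{t-1}$, so $[a_1\in U(zc^t)]=e_s(w^*,c)\le\nu_s(w,c)$.

(iii) $h=1$. By (a) applied to the first piece, the length is at least
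$$\ell_t-[c\in F(y)]-\nu_{s+1}(w,c)-e_s(w,c).$$
Since $e_s(w,c)$ depends only on $c$ and the first $s+1$ letters of $w$, we have $\nu_{s+1}(w,c)+e_s(w,c)\le\nu_s(w,c)$.
\qed
\end{proof}

One more step of the same argument gives the counterpart of Proposition \ref{prop:upper}.

\begin{proposition}\label{prop:lower}
Suppose that $S$ contains the letters of $w(v)$, that $x$ is $S$-generic, and that $w(x)$ starts with $c$. Then
$$d_G(v,x)\ge L-[c\in F(v)]-\nu(w(v),c)-|S\cap F(x)|-\max_{j\in S}\nu(w(x),j).$$
\end{proposition}

\begin{proof}
Write $w=w(v)$, $\tau=w(x)$ and $\ell=\ell_{m-1}$. For a node $y$ and a letter $a$, let $\beta(y,a)=[a\in F(y)]+\nu(w(y),a)$, and note that $\beta(y,a)\le m$. It is enough to prove
$$d_H(v,x)\ge L-\beta(v,c)-\max_{j\in S}\beta(x,j).$$

We need the following observation. Let $i\ne a$. A path in $H_i$ that starts outside the block $iaa$ and ends in $O(ia^{m-1})$ has length at least $m$. Indeed, its last entry into the block $iaa$ is at a door $O(iaab^{m-3})$. Here $b\ne a$, because the mate of $ia^{m-1}$ is outside $H_i$. By Lemma \ref{lem:block}(b), the rest of the path has length at least $\ell_{m-3}-2\ge m$.

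Cut a shortest path in $H$ from $v$ to $x$ into maximal pieces lying in blocks $a_0=w_1,a_1,\dots,a_h=c$. As before, each intermediate piece has length at least $\ell-1$. If $h\ge3$, the length is at least $3+2(\ell-1)=L$. If $h=1$, Lemma \ref{lem:block}(a) applied to both pieces gives at least $L-\beta(v,c)-\beta(x,w_1)$.

Let $h=2$ and $a=a_1$. The length is at least $d_0+d_2+\ell+1$, where $d_0$ and $d_2$ are the lengths of the first and last pieces. If $a$ does not occur in $\tau$, then $d_2\ge\ell-\beta(x,a)$, so the length is at least $L+d_0-\beta(x,a)$. This suffices when $a\in S$, and when $a\notin S$ the observation gives $d_0\ge m$. If $a$ occurs in $\tau$, then it does not occur in $w$, so $d_0\ge\ell-m$. Since $\tau_2\ne\tau_3$, the observation gives $d_2\ge m$, and the length is at least $L$.
\qed
\end{proof}

\subsection{The exceptions are rare}

For a node $v$ with word $w=zb$, let $W(v)$ consist of the words $za$ with $a\in P(v)$, together with $w^*$ if it exists. By Lemma \ref{lem:cover}, $W(v)$ contains the words of $v$ and of all its neighbours. Define
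\begin{align*}
Z(v)&=\{c\in A\mid \nu(w',c)\ge1\text{ for some }w'\in W(v)\},\\
Z_2(v)&=\{c\in A\mid c\text{ does not occur in }w\text{ and }\nu(w,c)\ge2\}.
\end{align*}
Random choices make these sets sparse and the fingerprints almost disjoint.

\begin{lemma}\label{lem:random}
The bijections and the planes can be chosen so that, for all nodes $v\ne y$ and all lines $P$,

(a) $|F(y)\cap F(v)|\le p$ and $|F(y)\cap M(v)|\le12p$;

(b) $|Z(v)\cap P|\le2p$ and $|Z(v)|\le g^8$;

(c) $|Z_2(v)|\le2p$.
\end{lemma}

\begin{proof}
Choose all the bijections and all the pairs $(\Pi_1,\Pi_2)$ uniformly and independently. The node set and the sets $W(v)$ do not depend on these choices.

(a) If $P(y)\ne P(v)$, both intersections have size at most $1$. If the two nodes use the same bijection, Lemma \ref{lem:matrices} applies. Otherwise they use independent bijections of the same line. The two sizes are then bounded by hypergeometric variables with means $f^2/g=1$ and at most $2p^3f/g=2p$. By (\ref{eq:tail}), each inequality fails with probability at most $2^{-p}$.

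(b) A fixed letter lies in a fixed set $U(\omega)$ with probability at most $\eta=2g^6/k$, because this requires one particular plane to be chosen. Fix $C\subseteq A$. Consider the events $e_s(w',c)=1$, where $c\in C$, $1\le s<m$, and $w'$ or its mate is in $W(v)$. There are at most $4gm|C|$ of them, and each concerns the set $U(\omega)$ of a word $\omega$ ending in $c$.

Let $X$ be the number of pairs of mates $\{\omega,\omega^*\}$ for which at least one of these events occurs. Then $X$ is a sum of independent indicators, and $\mathbb{E}X\le 8mg^7|C|/k$. A pair of mates has only two last letters, so $|Z(v)\cap C|\le2X$. For $C=P$ we have $\mathbb{E}X\le1$, and we apply (\ref{eq:tail}) with $t=p$. For $C=A$ we apply it with $t=g^8/2$. Each inequality fails with probability at most $2^{-p}$.

(c) Fix a word $w$. The words $w_1\cdots w_sc^{m-s}$, with $1\le s<m$ and $c$ not occurring in $w$, are distinct. No two of them are mates, since their mates end in letters of $w$. So the corresponding variables $e_s(w,c)$ are independent. The number of such $c$ with $\sigma_1(w,c)\ge2$ is therefore a sum of independent indicators, with mean at most $k(m\eta)^2=4m^2/g\le1$. It exceeds $p$ with probability at most $2^{-p}$. If it is at most $p$ for all words $w$, then (c) holds.

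We have listed at most $5n^2$ bad events. Since $p\ge2^{16}$,
$$\log n\le52(m+1)\log p\le52\log^2p\le p/4 .$$
Hence their total probability is at most $5\cdot2^{-p/2}<1$.
\qed
\end{proof}

From now on we fix such a choice. It remains to control the error terms that depend on the target $x$. Given a nonempty set $S\subseteq A$, put
$$\chi_S(x)=|S\cap P(x)|+\max_{j\in S}\nu(w(x),j),\qquad \varepsilon=g^3/k .$$

\begin{lemma}\label{lem:targets}
Let $|S|\le2f$ and $c\notin S$. Let $x$ be uniformly distributed over the $n/k$ nodes of the block $c$. Then $x$ fails to be $S$-generic with probability at most $m(|S|+m)/k\le\varepsilon$. For $h=1,2$, the probability that $x$ is $S$-generic and $\chi_S(x)\ge h$ is at most $\varepsilon^h$.
\end{lemma}

\begin{proof}
Let $\tau=w(x)$. The letters $\tau_2,\dots,\tau_m$ are independent and uniform, which gives the first claim.

Fix $j\in S$. Given $\tau_1,\dots,\tau_s$, the event $e_s(\tau,j)=1$ depends only on $\tau_{s+1}$, and it has probability at most $2g^2/k$ by (D2). Hence $\Pr(\sigma_1(\tau,j)\ge h)\le(2mg^2/k)^h$. Taking mates is injective, so
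$$\Pr(\nu(\tau,j)\ge h)\le2(2mg^2/k)^h .$$
Given $\tau$ with $\tau_m\notin S$, the line $P(x)$ is uniform among the lines through $\tau_m$, so it contains $j$ with probability at most $g/k$. It can contain two given letters of $S$ only if $\tau_m$ is on the line through them, which has probability $g/k$.

For $h=1$, the required probability is therefore at most $|S|(g+4mg^2)/k$. For $h=2$, either two letters of $S$ lie on $P(x)$, or one does and some $\nu(\tau,j)\ge1$, or some $\nu(\tau,j)\ge2$. The probability is at most
$$\big(|S|^2g^2+4|S|^2mg^3+8|S|m^2g^4\big)/k^2 .$$
In both cases this is at most $(5|S|mg^2/k)^h$, and $5|S|m\le g$.
\qed
\end{proof}

\subsection{A tight bound on the diameter and the price of anarchy}

A new link costs one step to traverse, so it helps only when the error terms add up to at least two. This makes its benefit small.

\begin{proposition}\label{prop:gain}
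For all nodes $v\ne u$,
$$\sum_x\max\big(0,\;d_G(v,x)-1-d_G(u,x)\big)\le\frac{f}{16}\cdot\frac nk .$$
\end{proposition}

\begin{proof}
Let $S$ be the set of letters of $w(v)$ and $w(u)$, so that $|S|\le2m$. For $c\notin S$ let
$$\kappa(c)=[c\in M(v)]+[c\in F(u)]+\nu(w(u),c).$$
By Propositions \ref{prop:upper} and \ref{prop:lower}, every $S$-generic node $x$ of the block $c$ satisfies
$$d_G(v,x)-1-d_G(u,x)\le\kappa(c)+\chi_S(x)-1 .$$
We count the nodes that can contribute to the sum, in units of $n/k$, using Lemmas \ref{lem:random} and \ref{lem:targets}.

(i) Nodes that are not $S$-generic account for at most $2m+3m^2$ units.

(ii) If $\kappa(c)\ge2$, then $c$ lies in $F(u)\cap M(v)$, $Z(u)\cap P(v)$, $Z(u)\cap P(u)$ or $Z_2(u)$. These blocks account for at most $18p$ units.

(iii) At most $2g+g^8$ letters have $\kappa(c)=1$. In their blocks, a generic node contributes only if $\chi_S(x)\ge1$. This gives at most $(2g+g^8)\varepsilon\le1$ unit.

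(iv) In the remaining blocks, a generic node contributes only if $\chi_S(x)\ge2$. This gives at most $k\varepsilon^2\le1$ unit.

The total is at most $20p$ units, and each node contributes less than $3T$. Since $p\ge2^{10}T$, we have $60Tp\le f/16$.
\qed
\end{proof}

Deleting a link costs much more than this, even if several other links are created at the same time.

\begin{theorem}\label{thm:main}
Let $m\ge6$ and let $p\ge2^{m+10}$ be a prime power. There is a connected graph $G$ on $n$ nodes, with $p^{52m}\le n\le p^{52(m+1)}$, that has the following properties.

(a) Every node has at least $(1-1/p)n$ nodes at distance exactly $2^{m+1}-1$, and $diam(G)<3\cdot2^m$.

(b) Let $G'$ be obtained from $G$ by deleting $r$ links at a node $v$ and joining $v$ to $r'\le2^m$ non-neighbours. Then
$$D_{G'}(v)-D_G(v)\ge\Big(\frac r2-\frac{r'}{16}\Big)\frac{n}{p^{50}} .$$
In particular, $G$ is a sum basic equilibrium, and swapping between $1$ and $2^m$ links at once strictly increases the cost of the deviating node.
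\end{theorem}

\begin{proof}
Let $G$ be the graph constructed above, and note that $f/k=p^{-50}$.

(a) Let $S$ be the set of letters of $w(v)$, and let $c\notin S\cup P(v)\cup Z(v)$. By Propositions \ref{prop:upper} and \ref{prop:lower}, every $S$-generic node $x$ of the block $c$ with $\chi_S(x)=0$ is at distance exactly $L$ from $v$. The other nodes form a fraction at most $(m+g+g^8)/k+2\varepsilon<1/p$ of all nodes.

(b) Let $R$ be the set of deleted neighbours and $R'$ the set of new ones. A shortest path from $v$ does not return to $v$, so for $x\ne v$
\begin{equation}\label{eq:first}
d_{G'}(v,x)\ge1+\min\{d_G(y,x)\mid y\text{ is a neighbour of }v\text{ in }G'\}.
\end{equation}
An old neighbour cannot make the right-hand side smaller than $d_G(v,x)$. By Proposition \ref{prop:gain}, the distances from $v$ that decrease do so by at most $r'fn/(16k)$ in total. It remains to find $rfn/(2k)$ nodes whose distance from $v$ increases.

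Let $S$ consist of $F(v)$, the letters of $w(v)$, and the letters of $w(y)$ for all $y\in R'$. Then $|S|\le f+m(T+1)\le2f$. For $u\in R$ put
$$E(u)=F(u)\setminus\Big(S\cup M(v)\cup Z(v)\cup\bigcup_{y\in R'}\big(F(y)\cup Z(y)\big)\Big).$$
These sets are pairwise disjoint by Lemma \ref{lem:cover}. Since $F(u)$ lies on a line and $u\notin R'\cup\{v\}$, Lemma \ref{lem:random} gives
$$|E(u)|\ge f-1-\big(p+m(T+1)\big)-12p-2p-3pT\ge f-4pT\ge\tfrac34f .$$

Let $c\in E(u)$, and let $x$ be an $S$-generic node of the block $c$ with $\chi_S(x)=0$. Proposition \ref{prop:upper} gives $d_G(v,x)\le L$.

Now let $y$ be any neighbour of $v$ in $G'$. All letters of $w(y)$ are in $S$. We claim that $c\notin F(y)$ and $\nu(w(y),c)=0$. For $y\in R'$ this follows from the definition of $E(u)$. If $y$ is an old neighbour, then $y\neq u$, so $c\notin F(y)$ by Lemma \ref{lem:cover}; and $\nu(w(y),c)=0$ because $c\notin Z(v)$. Proposition \ref{prop:lower} now gives $d_G(y,x)\ge L$. By (\ref{eq:first}), $d_{G'}(v,x)\ge L+1$.

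By Lemma \ref{lem:targets}, the number of such nodes $x$ is at least $r\cdot\frac34f\cdot(1-2\varepsilon)\,n/k\ge rfn/(2k)$.
\qed
\end{proof}

Taking $p$ as small as allowed gives the main result.

\begin{theorem}\label{thm:tight}
Among sum basic equilibria with at most $N$ nodes, the largest diameter and the largest $PoA$ are both $2^{\Theta(\sqrt{\log N})}$. In particular, the diameter of sum basic equilibria is not polylogarithmic.
\end{theorem}

\begin{proof}
The $PoA$ of an equilibrium is at most its diameter, so Theorem \ref{thm:upper} gives both upper bounds. For large $N$, let $m=\lfloor\sqrt{(\log N)/52}\rfloor-6$ and $p=2^{m+10}$. The equilibrium of Theorem \ref{thm:main} satisfies
$$\log n\le52(m+1)(m+10)\le52(m+6)^2\le\log N .$$
By part (a), its diameter exceeds $2^m$ and its social cost is at least $2^mn^2$. Hence its $PoA$ is at least $2^{m-1}\ge2^{\sqrt{(\log N)/52}-8}$.
\qed
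\end{proof}

\section{The lower range of the classic game}

In the sum classic game each link is bought by one of its endpoints, and only the buyer may delete it. A node $v$ that buys $s$ links pays $\alpha s+D_G(v)$, and the social cost is the sum of these payments. Theorem \ref{thm:main} leaves a gap between the value of an existing link and the value of a new one, and we can place $\alpha$ inside this gap.

\begin{corollary}
Let $G$ be as in Theorem \ref{thm:main}, let $\alpha=n/(4p^{50})$, and assign each link to either of its endpoints arbitrarily. Every deviation that buys at most $2^m$ new links, and deletes any number of links, strictly increases the cost of the deviating player. The social cost of $G$ is at least $2^m/3$ times the optimum.
\end{corollary}

\begin{proof}
Buying a link that another player already pays for only adds cost, so suppose that the player deletes $r$ links and buys links to $r'$ non-neighbours, with $r+r'>0$. By Theorem \ref{thm:main}(b), its cost changes by at least
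$$\alpha(r'-r)+2\alpha r-\tfrac14\alpha r'=\alpha r+\tfrac34\alpha r'>0 .$$
The social cost of $G$ is at least $2^mn^2$, while that of a star is at most $\alpha n+2n^2\le3n^2$.
\qed
\end{proof}

For $p=2^{m+10}$ we have $\alpha=n/2^{\Theta(\sqrt{\log n})}$, which lies in the lower range studied in \cite{AM}. In particular, under every assignment of its links, $G$ is a greedy equilibrium in the sense of Lenzner \cite{Len}: it is stable against single purchases, deletions and swaps. The corollary does not assert that $G$ is a Nash equilibrium, since it does not cover the purchase of more than $2^m$ links.

\section{Conclusions}

Stability against swaps by both endpoints of every link allows a diameter as large as $2^{\Theta(\sqrt{\log n})}$, and no larger. So the large diameters found in \cite{LLM} for distance-uniform graphs also occur in the equilibria that motivated that notion. The main tool is the system of fingerprints, which ties each link to a set of targets that no other single link can serve.

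We have not optimized the constant in the exponent, and its exact value is not determined here. Our graphs have degree $2^{\Theta(\sqrt{\log n})}$ and contain many triangles, whereas bipartite equilibria have diameter at most $2$ \cite{AAM}. It would be interesting to know whether equilibria of large diameter can have bounded degree, or can be triangle-free.

\begin{thebibliography}{99}

\bibitem{AAM} A. Abiad, C. \`Alvarez, A. Messegu\'e. The diameter of sum basic equilibria games. arXiv:2304.12795, 2023.

\bibitem{Alb} S. Albers, S. Eilts, E. Even-Dar, Y. Mansour, L. Roditty. On Nash equilibria for a network creation game. In SODA, 2006.

\bibitem{Corr} N. Alon, E. D. Demaine, M. Hajiaghayi, P. Kanellopoulos, T. Leighton. Correction: Basic network creation games. SIAM J. Discrete Math. 28(3):1638--1640, 2014.

\bibitem{ADHL} N. Alon, E. D. Demaine, M. Hajiaghayi, T. Leighton. Basic network creation games. SIAM J. Discrete Math. 27(2):656--668, 2013. Preliminary version in SPAA 2010.

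\bibitem{AM} C. \`Alvarez, A. Messegu\'e. Network creation games: Structure vs anarchy. arXiv:1706.09132, 2017.

\bibitem{AM2} C. \`Alvarez, A. Messegu\'e. On the price of anarchy for high-price links. In WINE, 2019.

\bibitem{Dem} E. D. Demaine, M. Hajiaghayi, H. Mahini, M. Zadimoghaddam. The price of anarchy in network creation games. ACM Trans. Algorithms 8(2), Article 13, 2012.

\bibitem{DV} J. Dippel, A. Vetta. One $n$ remains to settle the tree conjecture. In STACS, 2024.

\bibitem{Fab} A. Fabrikant, A. Luthra, E. Maneva, C. H. Papadimitriou, S. Shenker. On a network creation game. In PODC, pages 347--351, 2003.

\bibitem{JLR} S. Janson, T. \L uczak, A. Ruci\'nski. Random Graphs. Wiley, 2000.

\bibitem{KM} S. Klav\v{z}ar, U. Milutinovi\'c. Graphs $S(n,k)$ and a variant of the Tower of Hanoi problem. Czechoslovak Math. J. 47:95--104, 1997.

\bibitem{LLM} M. Lavrov, P.-S. Loh, A. Messegu\'e. Distance-uniform graphs with large diameter. SIAM J. Discrete Math. 33(2):994--1005, 2019.

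\bibitem{Len} P. Lenzner. Greedy selfish network creation. In WINE, 2012.

\bibitem{MS} M. Mihal\'ak, J. C. Schlegel. Asymmetric swap-equilibrium: A unifying equilibrium concept for network creation games. In MFCS, 2012.

\bibitem{Sch} C. Schlegel. The price of anarchy in the max-distance network creation game is not constant. arXiv:2609.17395, 2026.

\end{thebibliography}

\end{document}
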